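# A sharp survival threshold for a population with horizontal gene transfer; application to evolutionary cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a nonlocal parabolic equation for a population whose trait evolves by selection, small mutations and horizontal gene transfer. Simulations of such models show three behaviours: stabilization, cycles of near extinction and rescue, and evolutionary suicide. The time-dependent problem had been analysed in regimes with a single dominant trait. Here we allow any transfer rate and any number of dominant traits. We prove that the evolutionarily stable strategy is unique and that one critical transfer rate separates persistence from extinction. We then show that the cycles are damped, so that the Hamilton-Jacobi dynamics selects the stable strategy in large time. In the non-degenerate case, each trait of this strategy eventually keeps a frequency that is bounded below independently of the size of the mutations.

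## 1 Introduction

### 1.1 Model and motivations

We are interested in the long-time behaviour, for small $\varepsilon>0$, of the solutions of
$$
\begin{cases}
\varepsilon\partial_t n_\varepsilon=\varepsilon^2\partial_x^2n_\varepsilon+n_\varepsilon\big[R(x)-\rho_\varepsilon+\tau(\rho_\varepsilon)\,H*p_\varepsilon\big],& x\in\mathbb R,\ t>0,\\
\rho_\varepsilon(t)=\int n_\varepsilon(t,x)\,dx,\qquad p_\varepsilon=n_\varepsilon/\rho_\varepsilon,\qquad n_\varepsilon(0,\cdot)=n^0_\varepsilon .
\end{cases}\tag{1}
$$
Here $n_\varepsilon$ is the density of individuals with trait $x$, $R$ is their intrinsic growth rate, and the diffusion models mutations. The last term describes horizontal transfer, for instance the exchange of plasmids between bacteria. The odd function $H(x-y)$ is the net rate at which carriers of $x$ convert carriers of $y$. A constant $\tau$ gives frequency-dependent transfer, while $\tau(\rho)=\tau_0\rho/(\beta_0+\beta_1\rho)$ gives the other contact rates of [3].

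For $\theta\ge0$ and a probability measure $\mu$, define the relative fitness
$$F[\theta,\mu](x)=R(x)-\int R\,d\mu+\theta\,H*\mu(x).$$
Following the Hamilton-Jacobi approach [8, 15], we write $\varepsilon\ln n_\varepsilon=v_\varepsilon+\ell_\varepsilon$, with $v_\varepsilon=\varepsilon\ln p_\varepsilon$ and $\ell_\varepsilon=\varepsilon\ln\rho_\varepsilon$. Since $H$ is odd, (1) becomes
$$
\partial_tv_\varepsilon=\varepsilon\partial_x^2v_\varepsilon+|\partial_xv_\varepsilon|^2+F_\varepsilon,\qquad \ell_\varepsilon'=\bar R_\varepsilon-\rho_\varepsilon,\tag{2}
$$
where $\bar R_\varepsilon=\int Rp_\varepsilon$, $\tau_\varepsilon=\tau(\rho_\varepsilon)$ and $F_\varepsilon=F[\tau_\varepsilon,p_\varepsilon]$.

Transfer pushes the population towards large traits, even when they are not viable. In the simulations of [3, 4], the population may then collapse, be rescued by a small and fitter subpopulation, and start again. Such cycles were established in [5] for a stochastic model with finitely many traits. For (1), Gárriz, Léculier and Mirrahimi [9] showed that steady states concentrate on evolutionarily stable strategies, and found parameter ranges where these are monomorphic or polymorphic. Sufficient conditions for a non-zero steady state in a related model are given in [7]. Gárriz and Mirrahimi [10] described the time-dependent problem in two monomorphic regimes, one of which leads to evolutionary suicide.

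To our knowledge, three questions were open for general parameters. Is the stable strategy unique? When does the population survive? Do the cycles last forever?

We answer them here. Our survival criterion is an analogue of that of Costa, Etchegaray and Mirrahimi [6], who treat a model without transfer. They first obtain compactness of the logarithm of the density, with no lower bound on the population size. They then decide survival from the growth rates, at zero competition, of the traits on which the population concentrates. Their lower bounds come from following a subpopulation located on viable traits, for which mutations are an error term.

With transfer, viability no longer protects a trait, because its carriers can be converted. We follow instead a geometric mean of subpopulations, weighted by the stable strategy. Without mutations, this is the classical Volterra functional [1, 12, 13]. It can be conserved along cycles, so it does not by itself give convergence. The new point is that mutations dissipate it, and that this dissipation controls the selection gradient.

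### 1.2 Assumptions

**Assumptions on $R$ and $\tau$.** We assume that
$$R\in C^2(\mathbb R),\qquad \inf R''>-\infty,\qquad \lim_{|x|\to\infty}R(x)=-\infty,\qquad \max R>0,\tag{H1}$$
$$\tau:[0,\infty)\to[0,\infty)\ \text{is non-decreasing, locally Lipschitz, and positive on }(0,\infty).\tag{H2}$$
No concavity is required.

**Assumptions on the initial condition.** For some $A>0$,
$$0\le n_\varepsilon^0(x)\le e^{(A-|x|/A)/\varepsilon},\qquad \int n^0_\varepsilon\le A,\qquad \int_{-A}^{A}n_\varepsilon^0\ge e^{-A/\varepsilon}.\tag{H3}$$
The initial population need not be concentrated or viable.

**Assumptions on the kernel.** The function $H$ is odd and non-decreasing, with $H(+\infty)=1$. We consider two cases. In the *smooth case*,
$$H\in C^2(\mathbb R),\qquad H',H''\ \text{are bounded},\qquad \text{the Fourier transform of }H'\text{ is positive}.\tag{H4}$$
This covers the usual choices $\tanh$ and $\frac2\pi\arctan$. By Fourier inversion,
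$$\iint H'(x-y)\,\nu(dx)\nu(dy)>0\quad\text{for every finite signed measure }\nu\neq0.\tag{3}$$
In the *unilateral case*,
$$H=\operatorname{sgn},\qquad R<R(0)\text{ on }(-\infty,0),\qquad R'<0\text{ on }(0,\infty).\tag{H4'}$$

Throughout the paper we assume (H1)–(H3) and either (H4) or (H4'), and $\varepsilon$ is small. The positive constants $c,C$ do not depend on $t$ or $\varepsilon$. A standard fixed point argument in $L^1$ gives a unique global solution of (1), which is classical and positive for $t>0$.

### 1.3 Main results and plan of the paper

We begin with the limiting problem. It holds whether or not the population survives.

**Theorem 1.1.** *Assume (H4) and that $\tau$ is constant. Along a subsequence, $(v_\varepsilon,\ell_\varepsilon)\to(v,\ell)$ locally uniformly for $t>0$, and $(p_\varepsilon,\rho_\varepsilon)\rightharpoonup(\mu_t,\rho)$ weakly in $(t,x)$. The function $v$ is locally Lipschitz and semiconvex in $x$, and almost everywhere*
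$$
\begin{gathered}
\partial_tv=|\partial_xv|^2+F[\tau,\mu_t],\qquad \max_xv=0,\qquad \operatorname{supp}\mu_t\subset\{v(t,\cdot)=0\},\\
\ell'=\int R\,d\mu_t-\rho,\qquad \ell\le0\le\rho,\qquad \ell\rho=0 .
\end{gathered}
$$

An *evolutionarily stable strategy* (ESS) at rate $\theta>0$ is a compactly supported probability measure $\mu$ such that $F[\theta,\mu]\le0$ Lebesgue-almost everywhere.

**Proposition 1.2.** *For every $\theta>0$ there is a unique ESS $\mu^\theta$. The function $r(\theta)=\int R\,d\mu^\theta$, extended by $r(0)=\max R$, is continuous and strictly decreasing. It has a unique zero $\tau_c\in[\max R,\infty)$. Under (H4'),*
$$\mu^\theta=\frac{-R'(x)}{2\theta}\mathbf 1_{[0,b]}(x)\,dx,\quad\text{where }b>0,\ R(b)=R(0)-2\theta,\tag{4}$$
*and then $r(\theta)=R(0)-\theta$ and $\tau_c=\max R$.*

It follows that the equation $\rho=\max\{r(\tau(\rho)),0\}$ has a unique solution $\rho^*$, which is positive exactly when $\tau(0)<\tau_c$. We set
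$$\tau^*=\tau(\rho^*)>0,\quad \mu^*=\mu^{\tau^*},\quad r^*=r(\tau^*),\quad F^*=F[\tau^*,\mu^*],$$
and $S=\operatorname{supp}\mu^*\subset Z=\{F^*=0\}$. Below, $(t,\varepsilon)\to(\infty,0)$ means that both limits are taken with no relation between them, so both orders are covered.

Our first main result is the survival criterion.

**Theorem 1.3.** *As $(T,\varepsilon)\to(\infty,0)$, we have $\frac1T\int_t^{t+T}p_\varepsilon\,ds\rightharpoonup\mu^*$, uniformly in $t\ge1$. Moreover:*

*i) If $\tau(0)<\tau_c$, then $\rho_\varepsilon(t)\ge e^{-C/\varepsilon}$ for all $t\ge0$, and $\frac1T\int_t^{t+T}\rho_\varepsilon\,ds\to\rho^*>0$ in the same limit.*

*ii) If $\tau(0)>\tau_c$, then $\rho_\varepsilon(t)\to0$ exponentially for each small $\varepsilon$, and $\frac{\varepsilon}{t}\ln\rho_\varepsilon(t)\to r^*<0$ as $(t,\varepsilon)\to(\infty,0)$.*

As in [6], the criterion is read at zero competition. Below the threshold, every episode of evolutionary suicide is followed by a rescue.

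Long-time averages do not detect cycles. To describe the solution more precisely, set
$$U_E(x)=\min_{y\in E}\Big|\int_y^x\sqrt{-F^*}\Big|\qquad\text{for }E=S\text{ or }E=Z.$$

**Theorem 1.4.** *Assume that $Z\setminus S$ is at most countable. As $(t,\varepsilon)\to(\infty,0)$:*

*i) For every fixed $h>0$, $\frac1h\int_t^{t+h}p_\varepsilon\,ds\rightharpoonup\mu^*$.*

*ii) Locally uniformly in $x$, $-U_S-o(1)\le v_\varepsilon(t,\cdot)\le-U_Z+o(1)$. In particular $v_\varepsilon(t,\cdot)\to0$ on $S$, and $v_\varepsilon(t,\cdot)\to-U_S$ if $Z=S$.*

*iii) If $\tau(0)<\tau_c$, then $\ell_\varepsilon(t)\to0$, $\frac1h\int_t^{t+h}\rho_\varepsilon\,ds\to\rho^*$ for every $h>0$, and $\liminf\rho_\varepsilon(t)\ge\min_ZR$.*

The assumption holds for all parameters in the unilateral case, where $Z=S$. It also holds whenever $R$ and $H$ are analytic, since $Z$ is then finite.

Finally, in a non-degenerate setting, we obtain a bound that is pointwise in time and uniform in $\varepsilon$.

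**Theorem 1.5.** *Assume (H4), that $\tau$ is constant, that $R,H\in C^\infty$, and that all derivatives of $H$ are bounded. Assume also that $Z=S=\{z_1,\dots,z_k\}$, with $(F^*)''(z_i)<0$ for each $i$. Then*
$$\int_{|x-z_i|\le\sqrt\varepsilon}p_\varepsilon(t,x)\,dx\ \ge\ \exp\Big(-C-\frac{C}{\varepsilon t}\Big)\qquad\text{for all }t\ge1,\ 1\le i\le k.$$

Thus the depth of the cycles, measured by $v_\varepsilon(t,z_i)$, is $O(1/t)$ at the limit. After time $1/\varepsilon$, no trait of the ESS ever becomes rare again. If $S$ is finite, non-degeneracy can be obtained without changing $\mu^*$, by subtracting from $R$ an arbitrarily small smooth function that is positive outside $S$ and vanishes quadratically on $S$.

**Remark 1.6.** We do not prove uniqueness of the transient dynamics in Theorem 1.1, and we do not decide survival at $\tau(0)=\tau_c$. At fixed $\varepsilon$, we do not claim convergence to a steady state: Theorem 1.5 allows fast oscillations of frequencies that stay bounded below.

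Section 2 contains the estimates and the proof of Theorem 1.1. Proposition 1.2 and Theorem 1.3 are proved in Section 3, Theorem 1.4 in Section 4 and Theorem 1.5 in Section 5. Section 6 treats the quadratic growth rate.

## 2 Proof of Theorem 1.1

### 2.1 Preliminary estimates

**Proposition 2.1.** *There exists $L>0$ such that, for all $t\ge0$,*
$$\rho_\varepsilon\le C,\qquad \int_{|x|\ge L}(1+x^2)\,p_\varepsilon\,dx\le e^{-1/\varepsilon},\qquad |F_\varepsilon-R|+|\ell_\varepsilon'|\le C.$$

*Proof.* Since $\varepsilon\rho_\varepsilon'\le\rho_\varepsilon(\max R-\rho_\varepsilon)$, both $\rho_\varepsilon$ and $\tau_\varepsilon$ are bounded. By comparison, $n_\varepsilon\le e^{(A+Ct-|x|/A)/\varepsilon}$, which justifies the integrations by parts below.

We compare the tails with a localized subpopulation. By (H1), there is $B>0$ such that $R+4B^2x^2$ is bounded below. Set
$$\varphi_+=e^{\sqrt{1+x^2}/(2A\varepsilon)},\qquad \varphi_-=e^{-Bx^2/\varepsilon},\qquad M_\pm=\int\varphi_\pm n_\varepsilon .$$
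We have $\varepsilon^2\varphi_+''\le C\varphi_+$ and $\varepsilon^2\varphi_-''=(4B^2x^2-2B\varepsilon)\varphi_-$. Hence $\varepsilon M_-'\ge-C_1M_-$. Since $R\to-\infty$, we also have
$$\varepsilon M_+'\le\int(R+C)\varphi_+n_\varepsilon\le-(C_1+1)M_++e^{C/\varepsilon}M_- .$$
The ratio $Q=M_+/M_-$ therefore satisfies $\varepsilon Q'\le-Q+e^{C/\varepsilon}$, and $Q(0)\le e^{C/\varepsilon}$ by (H3). So $\int\varphi_+p_\varepsilon\le Q\le e^{C/\varepsilon}$ for all $t$. This gives the tail bound for large $L$. As $|R|\le C(1+x^2)$, it follows that $\bar R_\varepsilon$ is bounded, which gives the last estimate. ∎

### 2.2 Regularity of $(v_\varepsilon)_\varepsilon$

**Proposition 2.2.** *Fix $t_0\in(0,1]$. The following hold for $t\ge t_0$, with constants depending on $t_0$.*

*i) We have $-C(1+x^2)\le v_\varepsilon\le C\varepsilon|\ln\varepsilon|$. The family $v_\varepsilon$ is equicontinuous as $\varepsilon\to0$, locally in $x$ and uniformly in $t$.*

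*ii) Under (H4), there is $\kappa>0$ such that*
$$\partial_x^2v_\varepsilon\ge-2\kappa,\qquad |\partial_xv_\varepsilon|^2\le4\kappa(\bar v_\varepsilon-v_\varepsilon),\qquad\text{where }\bar v_\varepsilon=\tfrac\varepsilon2\ln\tfrac{\kappa}{\pi\varepsilon}.\tag{5}$$

*Proof.* Suppose that $w+\kappa x^2$ is convex and $\int e^{w/\varepsilon}=1$. Then $w(x+y)\ge w(x)+w'(x)y-\kappa y^2$. Integrating the exponential of this inequality in $y$ gives
$$w+\frac{|w'|^2}{4\kappa}\le\frac\varepsilon2\ln\frac\kappa{\pi\varepsilon}.\tag{6}$$

Semiconvexity is an estimate of Li–Yau type [14], which we read from the Feynman–Kac formula. For $\varepsilon\le h\le t_0$,
$$p_\varepsilon(t,x)=\int\frac{e^{-\frac{(x-y)^2}{4\varepsilon h}}}{\sqrt{4\pi\varepsilon h}}\ \mathbb E\exp\Big\{\frac1\varepsilon\int_0^hF_\varepsilon\big(t-h+s,\,y+\tfrac sh(x-y)+\mathsf b_s\big)ds\Big\}\,p_\varepsilon(t-h,y)\,dy,$$
where $\mathsf b$ is a Brownian bridge whose law does not depend on $x$ or $y$. Under (H4), $\partial_x^2F_\varepsilon\ge-C$. For fixed $y$ and $\mathsf b$, the integrand times $e^{Cx^2/(\varepsilon h)}$ is then log-convex in $x$. Sums of log-convex functions are log-convex. Taking $h=t_0$ and using (6) proves ii).

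For either kernel, replace $F_\varepsilon$ by $R$ in the formula, normalize the result to have mass one, and call it $e^{w_h/\varepsilon}$. Then $|v_\varepsilon(t,\cdot)-w_h|\le Ch$, and $w_h$ satisfies (6) with $\kappa=C/h$. The choice $h=\varepsilon$ gives the upper bound in i). For $h=t_0$, (6) shows that $\sqrt{1-w_h}$ is uniformly Lipschitz. Since $p_\varepsilon\ge1/(4L)$ at some point of $[-L,L]$, the lower bound follows. Using (6) again, on bounded sets,
$$|v_\varepsilon(t,x)-v_\varepsilon(t,y)|\le Ch+C|x-y|/\sqrt h\qquad\text{for all }h\in[\varepsilon,t_0].$$

For continuity in time we use the barrier argument of [2], as in [6]. Given $\delta>0$, take $\Lambda$ and then $\Lambda'$ large. For small $\varepsilon$, the functions $v_\varepsilon(s,x)\pm(\delta+\Lambda|y-x|^2+\Lambda'(t-s))$ are a supersolution and a subsolution of (2) on $\{t\ge s,\ |y-x|\le1\}$, and they enclose $v_\varepsilon$ on the parabolic boundary. Hence $|v_\varepsilon(t,x)-v_\varepsilon(s,x)|\le\delta+\Lambda'(t-s)$. ∎

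### 2.3 Passage to the limit

Let $\varepsilon_j\to0$ and $t_j\geq0$. Write $v_j(s,x)=v_{\varepsilon_j}(t_j+s,x)$, and use the same notation for the other quantities. Consider a compact interval of values of $s$ on which $t_j+s\ge t_0$.

**Lemma 2.3.** *Along a subsequence, $v_j\to v\le0$ locally uniformly and $p_j\,dx\,ds\rightharpoonup\mu_s(dx)\,ds$. For almost every $s$, $\mu_s$ is a probability measure supported in $[-L,L]\cap\{v(s,\cdot)=0\}$. If moreover $\tau_j\to\theta$ in $L^1$, and $F_s:=F[\theta,\mu_s]$, then in distributions*
$$\partial_sv\ge|\partial_xv|^2+F_s .\tag{7}$$
*Equality holds where $\partial_xv_j$ converges strongly in $L^2_{loc}$. Under (H4) it holds everywhere, and for all $x$ and $s_1<s_2$,*
$$0\le v(s_2,x)-v(s_1,x)-\int_{s_1}^{s_2}F_s(x)\,ds\le4\kappa\int_{s_1}^{s_2}|v(s,x)|\,ds.\tag{8}$$

*Proof.* Compactness follows from Propositions 2.1 and 2.2. The support property holds because $p_j\to0$ locally uniformly in $\{v<0\}$.

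By the tail bound, $F_j\to F_s$ in distributions. Testing (2) against a non-negative function bounds $\partial_xv_j$ in $L^2_{loc}$, and (7) follows by lower semicontinuity. Under (H4), semiconvexity gives $\partial_xv_j\to\partial_xv$ almost everywhere and boundedly, so equality holds. Then (5) gives (8) for almost every $x$, and for every $x$ by continuity. ∎

Theorem 1.1 follows by taking $t_j=0$ and using a diagonal argument. For the last line of the system, note that $\ell_\varepsilon$ is uniformly Lipschitz, that $-A\le\ell_\varepsilon(0)$ and $\ell_\varepsilon\le C\varepsilon$, and that $\rho_\varepsilon\to0$ where $\ell<0$.

From now on we take $t_0=1$.

## 3 Proof of Theorem 1.3

### 3.1 The stable strategy: proof of Proposition 1.2

**The smooth case.** The payoff $R(x)-R(y)+\theta H(x-y)$ is continuous and antisymmetric. By the minimax theorem for continuous games on compact sets [11], every compact interval carries a probability measure $\mu$ such that $F[\theta,\mu]\le0$ on that interval. Take an interval containing $\{R\ge\max R-2\theta\}$. Evaluating at a maximum of $R$ gives $\int R\,d\mu\ge\max R-\theta$. Hence $F[\theta,\mu]\le R-\max R+2\theta<0$ outside the interval, and $\mu$ is an ESS.

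Every ESS satisfies $\int F[\theta,\mu]\,d\mu=0$, so its fitness vanishes on its support. Therefore
$$\max R-\theta\le\int R\,d\mu\le\max R,\qquad \operatorname{supp}\mu\subset\{R\ge\max R-2\theta\}.\tag{9}$$

Let $\mu_1,\mu_2$ be ESS at rates $\theta_1,\theta_2$, with fitnesses $F_1,F_2$ and $r_i=\int R\,d\mu_i$. Since $H$ is odd,
$$(\theta_2-\theta_1)(r_2-r_1)=\theta_2\int F_1\,d\mu_2+\theta_1\int F_2\,d\mu_1\le0 .$$
If equality holds, then $F_1$ and $F_2$ both attain their maximum, zero, at every point of both supports. Their derivatives vanish there, and so does $H'*(\theta_1\mu_1-\theta_2\mu_2)$. By (3), $\theta_1\mu_1=\theta_2\mu_2$, which forces $\theta_1=\theta_2$ and $\mu_1=\mu_2$. This proves both uniqueness and strict monotonicity. Continuity follows from uniqueness and (9).

Suppose that $r(\theta)\ge0$ for all $\theta$. Then the measures $\mu^\theta$ are tight, and $H*\mu^\theta\le(\max R-R)/\theta$. A limit point $\mu$ as $\theta\to\infty$ satisfies $H*\mu\le0$, which contradicts $H*\mu(+\infty)=1$. So $\tau_c<\infty$, and $\tau_c\geq\max R$ by (9).

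**The unilateral case.** The measure $\mu^\theta$ in (4) has mass one, and $\int R\,d\mu^\theta=R(0)-\theta$. Its fitness equals $R-R(0)$ on $(-\infty,0)$, zero on $[0,b]$, and $R-R(b)$ on $(b,\infty)$. It is therefore an ESS.

If $\mu$ is another one, then $\int F[\theta,\mu]\,d\mu^\theta=-\int F[\theta,\mu^\theta]\,d\mu\ge0$. So $F[\theta,\mu]=0$ almost everywhere on $(0,b)$. Differentiating gives $R'+2\theta\mu=0$ on $(0,b)$. This accounts for all the mass of $\mu$, and $\mu=\mu^\theta$. ∎

### 3.2 A Lyapunov functional

For $t\ge1$, define
$$G(\rho)=\int_{\rho^*}^\rho\Big(\frac{\tau(q)}{\tau^*}-1\Big)\frac{dq}q\ \ge0,\qquad \mathcal L_\varepsilon(t)=-\int v_\varepsilon(t,\cdot)\,d\mu^*+\varepsilon G(\rho_\varepsilon(t)),$$
and $\Delta_\varepsilon(t)=\mathcal L_\varepsilon(t)-\mathcal L_\varepsilon(t+1)$. Since $H$ is odd and $F^*\le0$,
$$\tau^*\int H*p_\varepsilon\,d\mu^*=\bar R_\varepsilon-r^*+\int|F^*|p_\varepsilon .$$
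Using the equation for $\ell_\varepsilon$, we deduce that
$$\int F_\varepsilon\,d\mu^*=\varepsilon\frac d{dt}G(\rho_\varepsilon)+D_\varepsilon,\qquad D_\varepsilon:=\Big(\frac{\tau_\varepsilon}{\tau^*}-1\Big)(\rho_\varepsilon-r^*)+\frac{\tau_\varepsilon}{\tau^*}\int|F^*|p_\varepsilon .\tag{10}$$
By (H2), the first term of $D_\varepsilon$ is at least $c(\tau_\varepsilon-\tau^*)^2$, both when $r^*=\rho^*$ and when $r^*<0=\rho^*$. Since $\int|F^*|p_\varepsilon$ is bounded, treating the case $\tau_\varepsilon<\tau^*/2$ separately gives
$$D_\varepsilon\ge c(\tau_\varepsilon-\tau^*)^2+c\int|F^*|p_\varepsilon .\tag{11}$$
From (10),
$$\Delta_\varepsilon(t)=\int_t^{t+1}D_\varepsilon\,ds+\int X_\varepsilon(t,\cdot)\,d\mu^*,\tag{12}$$
where $X_\varepsilon$ is the contribution of the mutations:
$$X_\varepsilon(t,x)=v_\varepsilon(t+1,x)-v_\varepsilon(t,x)-\int_t^{t+1}F_\varepsilon(s,x)\,ds .$$

**Lemma 3.1.** *There is $\omega(\varepsilon)\to0$ such that $\int X_\varepsilon(t,\cdot)\,d\mu^*\ge-\omega(\varepsilon)$ and $-\omega(\varepsilon)\le\mathcal L_\varepsilon(t)\le C$ for all $t\ge1$.*

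*Proof.* Under (H4), (2) and (5) give $X_\varepsilon\ge-2\kappa\varepsilon$.

Under (H4'), let $\phi_\varepsilon\in C^1_c(0,b)$ be the square root of the density of $\mu^*$, multiplied by a cut-off. Let the cut-off increase to $1$ so slowly that $\varepsilon^2\int|\phi_\varepsilon'|^2\to0$. We test (2) against $\phi_\varepsilon^2$ and use Young's inequality. Since $X_\varepsilon$ is bounded on $[0,b]$, we obtain
$$\int X_\varepsilon(t,\cdot)\,d\mu^*\ge\frac12\int_t^{t+1}\!\!\int|\partial_xv_\varepsilon|^2\phi_\varepsilon^2\,dx\,ds-\omega(\varepsilon).\tag{13}$$

The lower bound on $\mathcal L_\varepsilon$ follows from Proposition 2.2. So does the upper bound when $\tau(0)=\tau^*$, because $G(\rho_\varepsilon)$ is then bounded.

If $\tau(0)<\tau^*$, we have $\varepsilon G(\rho_\varepsilon)\le C\varepsilon+|\ell_\varepsilon|$. Whenever $\mathcal L_\varepsilon(t)$ exceeds a large constant, it follows that $\ell_\varepsilon\le-1$ on $[t,t+1]$. Then $D_\varepsilon\ge c$ there by (11), and $\Delta_\varepsilon(t)\ge0$. Since $|\Delta_\varepsilon|\le C$ and $\mathcal L_\varepsilon\le C$ on $[1,2]$, the upper bound follows by induction. ∎

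### 3.3 Long-time averages

Summing (12) gives $\frac1T\int_t^{t+T}D_\varepsilon\le C/T+2\omega(\varepsilon)$ for $t,T\ge1$. By (11), the time average of $|\tau_\varepsilon-\tau^*|$ tends to zero as $(T,\varepsilon)\to(\infty,0)$.

We now use the classical averaging argument [12]. Let $\mu$ be a limit point of $\frac1T\int_t^{t+T}p_\varepsilon$, where $t\geq1$ may vary along the sequence. For $\phi\in C^1_c(\mathbb R)$, (2) gives
$$\frac d{dt}\int v_\varepsilon\phi^2\ge\int F_\varepsilon\phi^2-\varepsilon^2\int|\phi'|^2 .$$
Since $\int v_\varepsilon\phi^2$ is bounded, averaging in time yields $\int F[\tau^*,\mu]\phi^2\le0$. So $\mu$ is an ESS, and $\mu=\mu^*$. This is the first assertion of Theorem 1.3. With the tail bound, it implies
$$\frac1T\int_t^{t+T}\bar R_\varepsilon\,ds\to r^*\qquad\text{uniformly in }t\ge1.\tag{14}$$

### 3.4 Persistence

Let $\tau(0)<\tau_c$, so that $r^*=\rho^*>0$. Suppose that $\int_t^{t+h}\bar R_\varepsilon\ge\frac34r^*h$. On $[t,t+h]$, either $\rho_\varepsilon\le r^*/4$ throughout, or $\rho_\varepsilon>r^*/4$ at some time. Accordingly,
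$$\ell_\varepsilon(t+h)\ge\min\Big\{\ell_\varepsilon(t)+\frac{r^*h}2,\ \ \varepsilon\ln\frac{r^*}4-Ch\Big\}.\tag{15}$$
By (14), there is $h$ for which this applies to all $t\ge1$ and all small $\varepsilon$. Hence $\ell_\varepsilon\ge-C$. Averaging $\rho_\varepsilon=\bar R_\varepsilon-\ell_\varepsilon'$ and using (14) completes the proof of i).

### 3.5 Extinction

Let $\tau(0)>\tau_c$, so that $r^*<0$. By (14), $\ell_\varepsilon(t)\le C+r^*t/2$. Hence $\rho_\varepsilon$ decays exponentially, and $\int_0^\infty\rho_\varepsilon\le C$. It follows that $\ell_\varepsilon(t)=\int_1^t\bar R_\varepsilon+O(1)$, and (14) gives ii). ∎

## 4 Proof of Theorem 1.4

### 4.1 Solutions without dissipation

Under (H4), we bound the effect of mutations from below by following a moving trait. For any $C^1$ function $\xi$, equation (2) and the bound $\partial_x^2F_\varepsilon\ge-C$ give
$$\frac d{dt}v_\varepsilon(t,x+\xi(t))\ge\varepsilon\partial_x^2v_\varepsilon(t,x+\xi)+F_\varepsilon(t,x)+\partial_xF_\varepsilon(t,x)\,\xi-C(\xi^2+\dot\xi^2).\tag{16}$$

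**Lemma 4.1.** *Let $\varepsilon_j\to0$ and $t_j\ge1$, with $\Delta_{\varepsilon_j}(t_j)\to0$. Then $\tau_j\to\tau^*$ in $L^2(0,1)$, and every limit in Lemma 2.3 satisfies $\mu_s=\mu^*$ for almost every $s\in(0,1)$. Moreover $\mathcal L_{\varepsilon_j}(t_j)\to0$.*

*Proof.* By Lemma 3.1, both terms of (12) tend to zero. By (11), $\tau_j\to\tau^*$ in $L^2(0,1)$ and $\operatorname{supp}\mu_s\subset Z$ for almost every $s$.

**The unilateral case.** By (13), $\partial_xv_j\to0$ in $L^2_{loc}((0,1)\times(0,b))$. On this set $v$ does not depend on $x$, and $\partial_sv=F_s$. Differentiating in $x$ gives $R'+2\tau^*\mu_s=0$ on $(0,b)$. So $\mu_s=\mu^*$.

**The smooth case: traits in $S$.** Let $g\in C(S)$, $\xi\in C^1_c(0,1)$ and $\lambda\in\mathbb R$. Apply (16) with the displacement $\lambda g(x)\xi(s)$, integrate against $ds\,d\mu^*$, and let $j\to\infty$. We get
$$0\ge\lambda\int_0^1\!\!\int F_s'(x)g(x)\xi(s)\,d\mu^*\,ds-C_{g,\xi}\lambda^2 .$$
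Letting $\lambda\to0^\pm$ shows that the integral vanishes. Since $F_s'$ is continuous in $x$, we conclude that $F_s'=0$ on $S$ for almost every $s$.

**The smooth case: the other traits.** Fix $z\in Z\setminus S$ and let $\mathcal T=\{s:v(s,z)=0\}$. Let $s_1\in\mathcal T$ be a density point of $\mathcal T$ and a Lebesgue point of $s\mapsto F_s'(z)$. Take $s_2=s_1+h\in\mathcal T$, with $h\downarrow0$.

By (8), $v(\cdot,z)$ is Lipschitz, so it is $o(h)$ on $[s_1,s_2]$. Using (8) again, $\int_{s_1}^{s_2}F_s(z)\,ds=o(h^2)$. Since $z$ maximizes the semiconvex function $v(s_1,\cdot)$, we have $v(s_1,z+y)\ge-\kappa y^2$. Hence, for all $y$,
$$0\ge v(s_2,z+y)\ge-\kappa y^2+\int_{s_1}^{s_2}F_s(z+y)\,ds\ge y\int_{s_1}^{s_2}F_s'(z)\,ds-Cy^2-o(h^2).$$
Optimizing in $y$ gives $\int_{s_1}^{s_2}F_s'(z)\,ds=o(h)$. So $F_s'(z)=0$ for almost every $s\in\mathcal T$, and in particular for almost every $s$ such that $\mu_s(\{z\})>0$.

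Since $Z\setminus S$ is countable, for almost every $s$ we have $F_s'=0$ on a set of full $(\mu_s+\mu^*)$-measure. Also $(F^*)'=0$ on $Z$. Subtracting, $H'*(\mu_s-\mu^*)$ vanishes $(\mu_s+\mu^*)$-almost everywhere. By (3), $\mu_s=\mu^*$.

**The value of the functional.** In both cases, the support property and continuity give $v=0$ on $[0,1]\times S$. It remains to see that $\varepsilon_jG(\rho_j(0))\to0$. This is clear if $\tau(0)=\tau^*$. Otherwise, the convergence of $\tau_j$ provides times $s_j\to0$ with $\rho_j(s_j)\ge c$. Since $|\ell_j'|\le C$, we get $\ell_j(0)\to0$, which suffices. ∎

### 4.2 Convergence of the trait distribution

Let $\delta>0$. By Lemmas 3.1 and 4.1, there is $c_\delta>0$ such that, for small $\varepsilon$ and all $t\geq1$, $\mathcal L_\varepsilon(t)\ge\delta$ implies $\Delta_\varepsilon(t)\ge c_\delta$. Since $\Delta_\varepsilon\ge-\omega(\varepsilon)$ in any case,
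$$\mathcal L_\varepsilon(t+1)\le\max\{\mathcal L_\varepsilon(t)-c_\delta,\ \delta+\omega(\varepsilon)\}.$$
Therefore $\mathcal L_\varepsilon(t)\to0$ as $(t,\varepsilon)\to(\infty,0)$, and so $\Delta_\varepsilon(t)\to0$.

Now take any $t_j\to\infty$ and $\varepsilon_j\to0$, and extract a limit $(v,\mu_s)$ defined for all $s\in\mathbb R$. Lemma 4.1 applies on every unit interval. Thus $\mu_s=\mu^*$ for almost every $s$, and $v=0$ on $\mathbb R\times S$. This proves i).

### 4.3 Convergence of $(v_\varepsilon)_\varepsilon$

It suffices to show that this limit satisfies $-U_S\le v\le-U_Z$.

**Lower bound.** Mollifying (7) and using Jensen's inequality, we see that $v$ increases by at least $\int(F^*(\gamma)-\dot\gamma^2/4)\,ds$ along any $C^1$ path $\gamma$. Take a path from $y\in S$ to $x$ with speed $2\sqrt{\delta-F^*(\gamma)}$. This gives $v(s,x)\ge-|\int_y^x\sqrt{\delta-F^*}|$. We conclude by letting $\delta\to0$.

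**Upper bound.** Let $[a_1,a_2]$ be disjoint from $Z$. On this interval, there are functions $\Psi_j$ such that $F_j\le F^*+\partial_s\Psi_j$, while $\Psi_j$, $\partial_x\Psi_j$ and $\varepsilon_j\partial_x^2\Psi_j$ tend to zero locally uniformly. Under (H4), take $\Psi_j=\int_0^s(F_j-F^*)$. Under (H4'), $F_j-F^*$ is non-decreasing on $[a_1,a_2]$, and we take the same integral evaluated at $x=a_2$.

Let $w\in C^2([a_1,a_2])$ be non-negative at both endpoints, with $|w'|^2+F^*\le-2\delta<0$. Suppose that $v>w$ somewhere. For small $\lambda\in(0,\delta)$, large $T$ and large $j$, the function
$$v_j-\Psi_j-w-\lambda\sqrt{1+s^2}$$
then has an interior maximum in $[-T,T]\times[a_1,a_2]$. At that point, (2) gives $-\lambda\le|w'|^2+F^*+o(1)$, a contradiction. So $v\le w$.

Such functions $w$ approximate $-\min\{\int_{a_1}^x\sqrt{-F^*},\int_x^{a_2}\sqrt{-F^*}\}$ uniformly. Letting $[a_1,a_2]$ exhaust a component of $\mathbb R\setminus Z$ gives $v\le-U_Z$. This proves ii).

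### 4.4 The population size

Let $\tau(0)<\tau_c$. By i), inequality (15) now holds for any fixed $h>0$, once $t$ is large and $\varepsilon$ is small. Since $-C\le\ell_\varepsilon\le C\varepsilon$, it follows that $\ell_\varepsilon(t)\to0$. Averaging $\rho_\varepsilon=\bar R_\varepsilon-\ell_\varepsilon'$ over $[t,t+h]$ gives the second limit in iii).

For the last assertion we may assume that $r_0=\min_ZR>0$. Let $0<2\delta<r_0$. By ii) and the tail bound, $\bar R_\varepsilon(t)\ge r_0-\delta$ for large $t$ and small $\varepsilon$. Then $\ell_\varepsilon'\ge\delta$ whenever $\rho_\varepsilon\le r_0-2\delta$. So $\rho_\varepsilon$ reaches this level within a time $C/\delta$ and stays above it. ∎

## 5 The non-degenerate case

In this section we prove Theorem 1.5, and we omit the index $\varepsilon$. So far, the term $\varepsilon\partial_x^2v$ has been treated as an error of order $\varepsilon$. We show that it is compensated, to that order, by the variance of the population around the points $z_i$.

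Write $\mu^*=\sum\alpha_i\delta_{z_i}$ and $U=U_S$. For small $a>0$, the intervals $\{|x-z_i|\le3a\}$ are disjoint. On them, $U$ is smooth, $|U'|^2=-F^*$ and $U''\ge2c_0>0$. Set
$$J_i=[z_i-a,z_i+a],\qquad J=\bigcup_iJ_i,\qquad P_i=\int_{J_i}p,\qquad E(t)=\varepsilon+\sum_i\alpha_i\big(\bar v-v(t,z_i)\big).$$
By (5), each term of $E$ is non-negative, and $\varepsilon\le E\le C$ for $t\geq1$.

Let $T_0\le t_1\le t_2\le t_1+1/\varepsilon$. For $t\in[t_1,t_2]$, define
$$\Phi(t,x)=\int_{t_1}^te^{s-t}\big(F(s,x)-F^*(x)\big)\,ds,\qquad \beta(t)=\varepsilon+\|\Phi(t,\cdot)\|_{C^4(\{\operatorname{dist}(x,S)\le2a\})}.$$
For $T_0\ge1$ large and $\varepsilon$ small, Theorem 1.4 gives the following properties after time $t_1$.

- (P1) $|\partial_x^2\Phi|\le c_0$ within distance $2a$ of $S$.
- (P2) $(x-z_i)\partial_xv\le-c$ for $a\le|x-z_i|\le2a$.
- (P3) The integral $\int_{J^c}(1+x^2)p$ and the values of $p$ on $\partial J$ are $O(e^{-c/\varepsilon})$.
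- (P4) In each time interval of length $1/2$, $P_i\ge\alpha_i/2$ on a set of measure at least $c$.

Indeed, (P1) and (P4) follow from assertion i), and (P3) from assertion ii) and the tail bound. For (P2), uniform convergence of uniformly semiconvex functions to a $C^1$ limit implies locally uniform convergence of their derivatives.

### 5.1 A sharp semiconvexity estimate

**Lemma 5.1.** *There is a function $\zeta(t)\ge\varepsilon$ such that*
$$\partial_x^2v\ge-U''-C\zeta\quad\text{on }[t_1,t_2]\times J,\qquad \int_{t_1}^{t_2}\zeta\le C+C\int_{t_1}^{t_2}\beta .$$

*Proof.* We work on $|x-z_i|\le2a$. Let $W=U-\Phi$ and $q=\partial_x(v+W)$, and consider the operator
$$\mathcal P=\partial_t-\varepsilon\partial_x^2-2(\partial_xv)\partial_x+2\partial_x^2W .$$
By (P1), $\partial_x^2W\ge c_0$. Since $\partial_t\Phi+\Phi=F-F^*$, differentiating (2) gives
$$\mathcal Pq=f:=2\,\partial_xW\,\partial_x^2W-2U'U''+\partial_x\Phi-\varepsilon\partial_x^3W,\qquad |f|+|\partial_xf|\le C\beta .$$
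Differentiating once more,
$$(\mathcal P+2\partial_x^2W)\,\partial_xq=2|\partial_xq|^2+\partial_xf-2q\,\partial_x^3W\ge-C(\beta+|q|).\tag{17}$$

Let $B(x)=\exp\{\lambda((x-z_i)^2-4a^2)/\varepsilon\}$, with $\lambda>0$ small. By (P2), the quantity $-\varepsilon B''-2(\partial_xv)B'$ is non-negative for $a\le|x-z_i|\le2a$. It is exponentially small on $J_i$. Hence $\mathcal PB\ge2c_0B-\varepsilon$.

Let $\eta$ solve $\eta'+c_0\eta=\beta$ with $\eta(t_1)=1$, and set $\Theta=B+2\eta$. Then $\mathcal P\Theta\ge c_0\Theta+\beta$, and $\Theta\ge1$ on the parabolic boundary. By Proposition 2.2, $|q|\le C$ and $\partial_xq\ge-C$ there. The maximum principle gives first $|q|\le C\Theta$ and then, by (17), $\partial_xq\ge-C\Theta$. Since $B\le\varepsilon$ on $J_i$, the lemma holds with $\zeta=\eta+\beta$. ∎

### 5.2 A refined dissipation estimate

Define $m=(P_i-\alpha_i)_{1\le i\le k}$ and
$$M(t)=\int_{t_1}^te^{s-t}m(s)\,ds,\qquad \mathcal I=\int_J|\partial_xv+U'|^2p,\qquad \sigma=\sqrt{\mathcal I}+\varepsilon,$$
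$$N^2=\varepsilon+\int_{t_1}^{t_2}\big(|M|^2+\mathcal I\big)\,dt .$$
Note that $M'+M=m$ and $|M|\le C$. Since $t_2-t_1\le1/\varepsilon$, we have $\int_{t_1}^{t_2}\sigma^2\le2N^2$.

**Lemma 5.2.** *We have $E(t_2)+N^2\le CE(t_1)$.*

*Proof.* We integrate by parts on $J$ using $p\,\partial_xv=\varepsilon\partial_xp$. By (P3), the boundary terms are $O(\varepsilon^2)$.

**Step 1: reduction to the masses $P_i$.** A smooth function $g$ can be written on $J_i$ as $g(z_i)+\tilde gU'$, with $\|\tilde g\|_{C^1}\le C\|g\|_{C^2}$. Since
$$\int_{J_i}\tilde gU'p=\int_{J_i}\tilde g\,(U'+\partial_xv)\,p+\varepsilon\int_{J_i}\tilde g'p+O(\varepsilon^2),$$
we obtain
$$\int_Jg\,p=\int g\,d\mu^*+\sum_ig(z_i)m_i+O(\sigma).\tag{18}$$
Consequently, in $C^4$ norm with respect to $x$,
$$F-F^*=\sum_j\big(\tau H(x-z_j)-R(z_j)\big)m_j+O(\sigma).\tag{19}$$
In particular $\partial_xF(t,z_i)=\tau(Km)_i+O(\sigma)$, where the matrix $K=(H'(z_i-z_j))_{i,j}$ is invertible by (3).

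From (19) we also get $\int\beta\le C\int(|M|+\sigma)$, with integrals over $[t_1,t_2]$. Lemma 5.1 and the Cauchy–Schwarz inequality then give
$$\varepsilon\int_{t_1}^{t_2}(\zeta+\sigma)\,dt+\varepsilon\Big|\int_{t_1}^{t_2}m\,dt\Big|\le C\sqrt\varepsilon\,N .\tag{20}$$

**Step 2: the variance term.** Since $\tau$ is constant, (10) reads $D=\sum\alpha_iF(t,z_i)=\int|F^*|p$. Expanding the square in $\mathcal I$,
$$D=\mathcal I+2\varepsilon\int_JU''p-\int_J|\partial_xv|^2p+O(\varepsilon^2).\tag{21}$$
Moreover $-\int_J|\partial_xv|^2p=\varepsilon\int_Jp\,\partial_x^2v+O(\varepsilon^2)$. By Lemma 5.1 and (18),
$$D\ge\mathcal I+\varepsilon\sum_i(\alpha_i+m_i)U''(z_i)-C\varepsilon(\zeta+\sigma).\tag{22}$$

**Step 3: moving the traits.** Let $\xi:[t_1,t_2]\to\mathbb R^k$ solve $\xi-\dot\xi=\lambda KM$ with $\xi(t_2)=0$, where $\lambda>0$ is small. Then $|\xi_i|\le a$, and
$$\|\xi\|_\infty+\|\xi\|_2+\|\dot\xi\|_2\le C\lambda\|M\|_2 .$$
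Since $M(t_1)=0$, an integration by parts gives
$$\int_{t_1}^{t_2}\sum_i\alpha_i\xi_i(Km)_i\,dt=\lambda\int_{t_1}^{t_2}\sum_i\alpha_i(KM)_i^2\,dt\ge c\lambda\|M\|_2^2 .$$

Apply (16) along $z_i+\xi_i$, multiply by $\alpha_i$, sum and integrate. By Lemma 5.1,
$$\varepsilon\partial_x^2v(t,z_i+\xi_i)\ge-\varepsilon U''(z_i)-C\varepsilon\zeta-C\xi_i^2 .$$
The terms $\varepsilon\alpha_iU''(z_i)$ cancel with those of (22). Using (20), we find
$$\sum_i\alpha_i\big[v(t_2,z_i)-v(t_1,z_i+\xi_i(t_1))\big]\ge\int_{t_1}^{t_2}\mathcal I+(c\lambda-C\lambda^2)\|M\|_2^2-C\lambda\|\sigma\|_2\|M\|_2-C\sqrt\varepsilon N .$$
By (5), $v(t_1,z_i+y)\ge v(t_1,z_i)-(\bar v-v(t_1,z_i))-2\kappa y^2$. So the left-hand side is at most $2E(t_1)-E(t_2)+C\lambda^2\|M\|_2^2$. Also,
$$C\lambda\|\sigma\|_2\|M\|_2\le\tfrac12\int_{t_1}^{t_2}\mathcal I+C\varepsilon+C\lambda^2\|M\|_2^2 .$$
Fixing $\lambda$ small and applying Young's inequality to $\sqrt\varepsilon N$, we get $E(t_2)+cN^2\le2E(t_1)+C\varepsilon$. Since $E\geq\varepsilon$, the lemma follows. ∎

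### 5.3 Proof of Theorem 1.5

Let $T=t_2-t_1\in[1,1/\varepsilon]$ and $\delta=\sqrt{E(t_1)/T}$, so that $\varepsilon\le\delta\le C$. By Lemma 5.2, some interval of length one in $[t_1,t_2]$ satisfies $\int(|M|^2+\sigma^2)\le C\delta^2$. By (P4) and Chebyshev's inequality, its first half contains, for each $i$, a time $s_i$ such that
$$P_i(s_i)\ge\alpha_i/2,\qquad |M(s_i)|+\sigma(s_i)\le C\delta .$$
Its second half contains a time $s$ such that $|M(s)|\le C\delta$.

At time $s_i$, (21) gives
$$\int_{J_i}(x-z_i)^2p\le CD\le C(\mathcal I+\varepsilon)\le C\delta .$$
Hence $p(s_i,x)\ge c/\sqrt\delta$ at some point $x$ with $|x-z_i|\le C\sqrt\delta$. At this point, $\bar v-v\le\frac\varepsilon2\ln(C\delta/\varepsilon)\le C\delta$. By (5), $\sqrt{\bar v-v}$ is uniformly Lipschitz in $x$, so $\bar v-v(s_i,z_i)\le C\delta$.

Next, $\partial_tv\ge F-2\kappa\varepsilon$. By (19) and the identity $m=M'+M$, we have $|\int_{s_i}^sF(t,z_i)\,dt|\le C\delta$. It follows that $E(s)\le C\delta$. Applying Lemma 5.2 on $[s,t_2]$, we conclude that
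$$E(t_1+T)\le C_0\sqrt{E(t_1)/T}\qquad\text{for }t_1\ge T_0,\ 1\le T\le1/\varepsilon.\tag{23}$$

Let $\psi(t)=\max(1/t,\varepsilon)$ and $\Lambda=\sup_{t\ge1}E(t)/\psi(t)$, which is finite. For $t\ge2T_0$, use (23) with $T=1/(2\psi(t))$ and $t_1=t-T\ge t/2$. This gives $E(t)\le2C_0\sqrt\Lambda\,\psi(t)$. For $1\le t\le2T_0$, we have $E\le C\psi$. Hence $\Lambda\le\max(C,4C_0^2)$, that is,
$$p(t,z_i)\ge\varepsilon^{-1/2}\exp\Big(-C-\frac C{\varepsilon t}\Big).$$
By semiconvexity, $p(t,\cdot)\ge e^{-\kappa}p(t,z_i)$ on an interval of length $\sqrt\varepsilon$ on one side of $z_i$. This proves the theorem. ∎

## 6 Application to a quadratic growth rate

We end with the standard example $R(x)=1-gx^2$, with $g>0$ and a constant rate $\tau$. For $H=\operatorname{sgn}$, formula (4) gives
$$\mu^*=\frac{g}{\tau}\,x\,\mathbf 1_{[0,\sqrt{2\tau/g}]}(x)\,dx,\qquad r^*=1-\tau,\qquad \tau_c=1 .$$

**Corollary 6.1.** *Let $H=\tanh$ or $H=\frac2\pi\arctan$. For all $g,\tau>0$, the ESS has finite support, and Theorems 1.3 and 1.4 apply. The number of its atoms tends to infinity as $\tau/g\to\infty$. Moreover $\tau_c>1$, and $\tau_c\to1$ as $g\to0$.*

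*Proof.* The function $F^*$ is analytic and tends to $-\infty$, so $Z$ is finite. Since $|H|<1$, the inequality $F^*(0)\le0$ gives $r(\tau)>1-\tau$. Hence $\tau_c>1$.

Set $x=\lambda y$ with $\lambda=\sqrt{\tau/g}$. The image of $\mu^*$ is the ESS at rate one for the growth rate $1-y^2$ and the kernel $H(\lambda\,\cdot)$. By (9), it is supported in $\{y^2\le2\}$. As $\lambda\to\infty$, we may pass to the limit in the fitness at every point that is not an atom of the limiting measure. So every limit point is an ESS for the kernel $\operatorname{sgn}$, and equals $y\mathbf 1_{[0,\sqrt2]}\,dy$.

This measure has no atoms, so the number of atoms of $\mu^*$ tends to infinity. Its second moment is one, so $r(\tau)=1-\tau(1+o(1))$. This gives $\tau_c\to1$. ∎

For $H=\tanh$, the selection gradient of a monomorphic population vanishes at $x=\tau/(2g)$. This trait is not viable when $\tau>2\sqrt g$, so a monomorphic analysis points to extinction. For $2\sqrt g<\tau\le1$, the corollary shows that the population nevertheless persists.
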